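\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
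\newcommand{\mx}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Non-acyclic $\SL_2$-representations of knots]
{Non-acyclic $\SL_2$-representations of knots, Pfaffians, and $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tange, Tran and Ueki proved that every zero of the $\SL_2$-torsion function of
a twist knot has multiplicity two. We determine what survives of this for other
knots. We first prove that, for every knot and over every local ring containing
$1/2$, the torsion is the square of a Pfaffian times an explicit boundary
factor. Secondly, we show that the $L$-function of a two-bridge knot is
$2\theta^2$ with $\theta$ prime to $p$, in every residue characteristic $p$,
and we prove a conjecture of Silver and Williams. Finally, we show that nothing
beyond evenness holds: every positive even integer is the multiplicity of a
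zero on the canonical component of a hyperbolic two-bridge knot.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This article concerns the multiplicities of the zeros of the Reidemeister
torsion on $\SL_2$-character varieties of knots, together with the
$L$-functions of universal deformations. We begin with the conventions and
earlier results, and then state the theorems.

Let $M$ be a compact connected oriented 3-manifold whose boundary is a non-empty
union of tori. Let $R$ be a local ring with maximal ideal $\fm$, and let
$\rho:\pi_1(M)\to\SL_2(R)$ be a representation with residual representation
$\ol\rho$. Suppose that $H_0(M,\ol\rho)=0$, as is the case when $\ol\rho$ is
irreducible. Since $M$ has a 2-dimensional spine and $\chi(M)=0$, the twisted
chain complex is homotopy equivalent to a square matrix presenting
$H_1(M,\rho)$. Its determinant $L_\rho$ generates the Fitting ideal
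$\Fitt H_1(M,\rho)$. We write $\doteq$ for equality up to units. On the
character variety, $L_\rho$ is a local equation of the \emph{torsion function}
$\tau$, whose zeros are the \emph{non-acyclic} representations. For a universal
deformation $\boldsymbol\rho$ over a UFD, $L_{\boldsymbol\rho}$ is the
\emph{$L$-function} of \cite{KMTT}, which was introduced in response to a
question of Mazur \cite{Maz}.

Tange, Tran and Ueki \cite[Theorems B and E]{TTU} proved that every zero of
$\tau$ for a twist knot has multiplicity two, and that
$L_{\boldsymbol\rho}\doteq k_n^2$ at non-acyclic points in characteristic $p>2$,
for explicit polynomials $k_n$. They observed the same multiplicity for many
other two-bridge knots and expected a geometric explanation. With B\'enard
\cite{BTTU}, they obtained multiplicity two on the geometric component of the
odd-twisted Whitehead links, and multiplicity at least two for the double twist
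knots $J(2n,2l)$. They also found zeros of multiplicity one on other components
for these links. The following theorem accounts for the parities in general.

\begin{thmx}[The square property]\label{thm.A}
Let $M,R,\rho$ be as above, with $2\in R^\times$. Suppose that $\ol\rho$ is
non-trivial on every boundary torus, or that $R$ is a discrete valuation ring.
Then there is $\theta\in R$ such that
\[\Fitt H_1(M,\rho)=\theta^2\cdot\Fitt H_0(\partial M,\rho).\]
If $H_0(\partial M,\ol\rho)=0$, then $H_1(M,\rho)$ is presented by an
alternating matrix with entries in $\fm$, and $\theta$ is its Pfaffian.

In particular, let $M$ be the exterior of any knot in $S^3$, with meridian $\mu$
and longitude $\lambda$, and let $\ol\rho$ be irreducible. Then
\[L_\rho\doteq
\begin{cases}(2-\tr\rho(\mu))\,\theta^2&\text{if }\tr\ol\rho(\mu)=\tr\ol\rho(\lambda)=2,\\
\theta^2&\text{otherwise.}\end{cases}\]
\end{thmx}

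The ring $R$ need not be regular or even reduced, so the theorem applies to
singular deformation rings. For closed manifolds, the parity of the dimension of
$H^1$ with symplectic coefficients was studied by Sawin and Wood \cite{SaW}, and
the torsion modulo squares over normal domains was determined by Abdurrahman and
Venkatesh \cite{AV}. The linear algebra in our proof goes back to Mumford's work
on theta characteristics \cite{Mum}.

Now let $K$ be a two-bridge knot with group $\pi$ and standard meridional
generators $a,b$. Put $x=\tr a$ and $y=\tr ab$. Let $\Phi(x,y)$ be the Riley
polynomial and $\cA=\Z[x,y]/(\Phi)$. Here the boundary factor disappears, and we
can treat the prime $2$ as well.

\begin{thmx}[Two-bridge knots]\label{thm.B}
Let $K$ be a non-trivial two-bridge knot.

{\rm(1)} We have $\tau=2\tau'$, where $\tau'\in\cA$ is a unit modulo $x-2$.

{\rm(2)} Let $R$ be a local ring with $2\in R^\times$, and let
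$\rho:\pi\to\SL_2(R)$ be residually absolutely irreducible. Then
$H_1(\pi,\rho)\cong(R/\theta)^{\oplus2}$ and $\tau\doteq\theta^2$ for some
$\theta\in R$.

{\rm(3)} Let $F$ be a finite field of any characteristic $p$, and let $O$ be a
complete discrete valuation ring of characteristic zero with residue field $F$.
Let $\boldsymbol\rho:\pi\to\SL_2(\cR)$ be the universal deformation over $O$ of
an absolutely irreducible representation $\pi\to\SL_2(F)$. If $\cR$ is a UFD,
then
\[L_{\boldsymbol\rho}\doteq2\,\theta^2\qquad
\text{with $\theta\in\cR$ prime to $p$.}\]
In particular, if $\cR=O[[T]]$, then $\theta$ may be taken to be a Weierstrass
polynomial.
\end{thmx}

Let $\rho$ be a non-abelian parabolic representation of $\pi$, and suppose that
$y$ has degree $n$ over $\Q$. The \emph{total twisted Alexander polynomial}
$D_\rho(t)$ is the norm from $\Q(y)$ to $\Q$ of Wada's polynomial
$\Delta_\rho(t)$. Silver and Williams proved that $|D_\rho(1)|=2^n$, and
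conjectured that $|D_\rho(-1)|$ is $2^n$ times a square
\cite[Theorem 6.1, Conjecture 6.4]{SW}. Hirasawa and Murasugi \cite{HM} proved
this for the representations induced by epimorphisms onto $(2,q)$-torus knot
groups.

\begin{thmx}[The Silver--Williams conjecture]\label{thm.C}
For every two-bridge knot and every such $\rho$, we have
$|D_\rho(-1)|=2^nN^2$ with $N$ an odd integer.
\end{thmx}

By Theorem \ref{thm.B}, all zeros at smooth points have even multiplicity for
two-bridge knots. The results of \cite{TTU,BTTU} suggest that the multiplicity
might be exactly two, at least on the canonical component. This is false, and
evenness is the only restriction.

\begin{thmx}[Prescribed multiplicities]\label{thm.D}
For every $m\geq1$, there are infinitely many hyperbolic two-bridge knots with
the following properties.

{\rm(1)} The curve $\Phi=0$ is irreducible over $\C$, and hence is the canonical
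component.

{\rm(2)} It has a smooth point $P$, given by a representation onto the binary
tetrahedral group, at which $\tau$ vanishes to order exactly $2m$.

{\rm(3)} For every odd prime $p$, the reduction of $P$ modulo $p$ has universal
deformation ring $\Z_p[[T]]$, and $L_{\boldsymbol\rho}\doteq T^{2m}$.
\end{thmx}

The proof starts from the twist knots of \cite{TTU}. As $n$ tends $2$-adically
to $1/3$, the Pfaffian of $J(2,2n)$ tends to zero near $P$. We then correct the
Pfaffian by iterated commutators of Dehn twists on the bridge sphere. The proof
gives no useful bound on the size of the resulting knots.

Section 1 contains the proof of Theorem \ref{thm.A}. Theorems \ref{thm.B} and
\ref{thm.C} are proved in Section 2, and Theorem \ref{thm.D} in Section 3.

\section{The square property}

In this section $R$ is a local ring with $2\in R^\times$, and $V=R^2$ carries
the determinant form $\omega$. We write $\kappa^*$ for the adjugate of a matrix
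$\kappa$, so that $\omega(\kappa v,v')=\omega(v,\kappa^*v')$.

\subsection{Lagrangians}

Let $E$ be a free $R$-module of finite rank with a unimodular symmetric bilinear
form. A \emph{Lagrangian} is an isotropic direct summand of half the rank.

\begin{lem}\label{lem.lag}
Let $L_1,L_2\subset E$ be Lagrangians. In suitable bases, the map $L_2\to E/L_1$
is the direct sum of an identity matrix and an alternating matrix with entries
in $\fm$.
\end{lem}

\begin{proof}
Choose direct summands $A_i\subset L_i$ of maximal rank that are perfectly
paired. Put $E'=(A_1\oplus A_2)^\perp$ and $L_i'=L_i\cap E'$. Then
$L_i=A_i\oplus L_i'$, and $A_2$ contributes an identity block. By maximality,
the Lagrangians $L_1'$ and $L_2'$ of $E'$ are orthogonal modulo $\fm$, and so
they coincide modulo $\fm$.

As $2$ is invertible, $L_1'$ has an isotropic complement in $E'$, which we
identify with the dual of $L_1'$. Then $L_2'$ is the graph of a map $\varphi$
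from $L_1'$ to its dual, with $\varphi\equiv0\bmod\fm$. The graph is isotropic,
so $\varphi$ is alternating.
\end{proof}

\subsection{Boundary tori}

We use the same letter for a group element and for its image under $\rho$.

\begin{lem}\label{lem.torus}
Let $\rho:\Z^2\to\SL_2(R)$. Suppose that $\ol\rho$ is non-trivial or that $R$ is
a discrete valuation ring. Then there are a basis $\mu,\lambda$ of $\Z^2$ and an
element $\kappa$ of the commutative $R$-algebra generated by the image of $\rho$
such that
\[\lambda-1=(\mu-1)\kappa,\qquad\mu\kappa=\lambda\kappa^*.\]
If the image of $\ol\rho$ is unipotent, then $\mu$ may be any primitive element
with $\ol\rho(\mu)\ne1$.
\end{lem}

\begin{proof}
We first solve the first equation. If a basis element $\mu$ has
$\tr\ol\rho(\mu)\ne2$, then $\mu-1$ is invertible and we are done. Otherwise the
image of $\ol\rho$ is unipotent, and we claim that $\lambda=\alpha+\beta\mu$
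with $\alpha,\beta\in R$, after exchanging $\mu$ and $\lambda$ if necessary. If
$\ol\rho(\mu)\ne1$, then $\mu$ has a cyclic vector, so its centralizer is
$R+R\mu$. If $R$ is a discrete valuation ring, then the traceless parts of $\mu$
and $\lambda$ commute, so one is an $R$-multiple of the other. This proves the
claim.

Evaluation on a vector fixed by $\ol\rho(\mu)$ gives
$\alpha+\beta\equiv1\bmod\fm$. The equation $\det\lambda=1$ reads
\[(\alpha+\beta-1)(\alpha+\beta+1)=\alpha\beta(2-\tr\mu)
=\alpha\beta(\mu-1)(\mu^{-1}-1).\]
Since $\alpha+\beta+1$ is a unit, $\mu-1$ divides
$\lambda-1=(\alpha+\beta-1)+\beta(\mu-1)$.

Taking adjugates, we see that the involution
$\kappa\mapsto\mu^{-1}\lambda\kappa^*$ preserves the set of solutions of the
first equation. The average of a solution and its image satisfies both
equations.
\end{proof}

\subsection{Heegaard splittings}

\begin{proof}[Proof of Theorem \ref{thm.A}]
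Write $M=W_1\cup_\Sigma W_2$, where $\Sigma$ is a closed surface of genus $g$,
$W_1$ is a handlebody, and $W_2$ is a compression body whose other boundary is
$\partial M=T_1\sqcup\dots\sqcup T_n$. The group $\pi_1(\Sigma)$ surjects onto
$\pi_1(W_i)$, which surjects onto $\pi_1(M)$. Since $V$ is self-dual, the
residual representation has neither invariants nor coinvariants on any of these
groups.

Hence $C^*(\Sigma,V)$ is homotopy equivalent to the module $E=H^1(\Sigma,V)$,
placed in degree one, which is free of rank $4g-4$. By Poincar\'e duality, the
cup product and $\omega$ define a unimodular form on $E$. This form is
symmetric, because $\omega$ is alternating and the degree is odd.

In the same way, $C^*(W_1,V)$ is homotopy equivalent to $L_1=H^1(W_1,V)$, which
is free of rank $2g-2$. The map $L_1\to E$ is injective modulo $\fm$, by the
surjectivity on fundamental groups. Its image is isotropic, since $\Sigma$
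bounds $W_1$. Thus $L_1$ is a Lagrangian.

The space $W_2$ is homotopy equivalent to a wedge of the $T_i$ and $g-n$
circles. Choose $\mu_i,\lambda_i,\kappa_i$ for $T_i$ by Lemma \ref{lem.torus}.
The coboundary of a cellular 1-cochain $\xi$ has the following value on the
2-cell of $T_i$:
\[(\mu_i-1)\xi(\lambda_i)-(\lambda_i-1)\xi(\mu_i)
=(\mu_i-1)\bigl(\xi(\lambda_i)-\kappa_i\xi(\mu_i)\bigr).\]
The cochains with $\xi(\lambda_i)=\kappa_i\xi(\mu_i)$ for all $i$ form a module
$Z\cong V^g$ of cocycles, which contains the coboundaries. Therefore
$C^*(W_2,V)$ is the direct sum of the complex $V\to Z$ in degrees $0,1$ and the
complexes $\mu_i-1:V\to V$ in degrees $1,2$.

The module $L_2=Z/V$ is free of rank $2g-2$, and it injects into $E$ modulo
$\fm$ as before. For $\xi,\xi'\in Z$ we have
\begin{align*}
(\xi\cup\xi')[T_i]
&=\omega\bigl(\xi(\mu_i),\mu_i\xi'(\lambda_i)\bigr)
-\omega\bigl(\xi(\lambda_i),\lambda_i\xi'(\mu_i)\bigr)\\
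&=\omega\bigl(\xi(\mu_i),(\mu_i\kappa_i-\kappa_i^*\lambda_i)\xi'(\mu_i)\bigr)=0.
\end{align*}
Since $\Sigma$ is homologous to $\partial M$ in $W_2$, the module $L_2$ is also
a Lagrangian.

By the Mayer--Vietoris sequence of complexes, $C^*(M,V)$ is homotopy equivalent
to the following complex in degrees $1,2$:
\[L_2\oplus V^n\longrightarrow E/L_1\oplus V^n,\qquad
\begin{pmatrix}\varphi&*\\0&\bigoplus_i(\mu_i-1)\end{pmatrix}.\]
Here $\varphi:L_2\to E/L_1$ is the natural map. The transpose of this matrix
presents $H_1(M,\rho)$. By Lemma \ref{lem.lag}, $\det\varphi\doteq\theta^2$,
where $\theta$ is a Pfaffian (zero if the size is odd). Moreover,
$H_0(T_i,\rho)=V/(\mu_i-1)V$ has Fitting ideal $(\det(\mu_i-1))$. This proves
the formula. If $H_0(\partial M,\ol\rho)=0$, then every $\mu_i-1$ is invertible
and may be cancelled, which leaves the alternating presentation.

A knot group is normally generated by the meridian, so $\ol\rho(\mu)\ne1$. If
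$\tr\ol\rho(\mu)=\tr\ol\rho(\lambda)=2$, we may take $\mu_1=\mu$, and the
boundary factor is $2-\tr\rho(\mu)$. Otherwise $H_0(\partial M,\ol\rho)=0$.
\end{proof}

\subsection{Multiplicities and examples}

\begin{cor}
Let $X$ be the normalization of a component of the variety of irreducible
$\SL_2(\C)$-characters of $M$, and suppose that $\tau\not\equiv0$ on $X$. Then
$\tau$ has even multiplicity along a prime divisor of $X$, unless all
representations on this divisor are unipotent on some boundary torus.
\end{cor}

\begin{proof}
The tautological character is realized by a representation over an unramified
extension of the discrete valuation ring of the divisor. Apply
Theorem \ref{thm.A} to this representation.
\end{proof}

\begin{eg}
(1) The boundary factor does occur for knots. The trefoil has $\tau=2$, and
$\tau(K_1\#K_2)=(2-x)\tau(K_1)\tau(K_2)$ by the Mayer--Vietoris sequence. So the
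sum of two trefoils has a component on which $\tau=4(2-x)$. Along $x=2$ the
longitude is a product of two commuting matrices of trace $-2$, and it has
trace $2$.

(2) The square root exists only locally. For the figure-eight knot we have
$\tau=2(1-x)$ on the curve $(x^2-1)(y-2)=(y-1)^2$. This function has simple
poles at the ideal points, so it is not a square in the function field.
\end{eg}

\section{Two-bridge knots}

\subsection{Character variety}

A two-bridge knot of determinant $d\geq3$ has the group
\[\pi=\langle a,b\mid wa=bw\rangle,\qquad
w=a^{\epsilon_1}b^{\epsilon_2}\cdots a^{\epsilon_{d-2}}b^{\epsilon_{d-1}},\qquad
\epsilon_i=\epsilon_{d-i}=\pm1.\]
Let $A,B$ be generic elements of $\SL_2$ with $\tr A=\tr B=x$ and $\tr AB=y$,
and put $W=w(A,B)$. The algebra generated by $A$ and $B$ is free over $\Z[x,y]$
with basis $1,A,B,AB$. It is an Azumaya algebra exactly where
\[\tr[A,B]-2=(y-2)(y+2-x^2)\]
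is invertible, and this is the locus of absolutely irreducible representations.
The anti-involution that exchanges $A$ and $B$ fixes $W$. Hence
\[WA-BW=\Phi(x,y)\,(A-B),\]
which defines the Riley polynomial $\Phi$. It has degree $(d-1)/2$ in $y$ and
leading coefficient $\pm1$ \cite{R84}. So $\cA$ is finite and free over $\Z[x]$.

It follows from this description, or from \cite{Car,Nys}, that the universal
deformation ring $\cR$ of an absolutely irreducible representation is the
completion of $O\otimes\cA$ at the corresponding point.

Over $\widetilde\cA=\cA[M]/(M^2-xM+1)$ we have Riley's representation
\[a\mapsto\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}M&0\\u&M^{-1}\end{pmatrix},\qquad u=y-x^2+2.\]
Setting $M=1$ gives the parabolic representation over $\cA_0=\cA/(x-2)$. The
next lemma is well known \cite{R72}, \cite[Appendix A]{LT}.

\begin{lem}\label{lem.riley}
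{\rm(1)} We have
$\Phi(0,y)=\pm\prod_{j=1}^{(d-1)/2}\bigl(y+2\cos\frac{2\pi j}d\bigr)$. Hence
$\cA/2$ is reduced, and $\Phi$ is irreducible over $\Q$ if $d$ is prime.

{\rm(2)} The element $u$ is a unit of $\cA_0$, and the parabolic representation
sends the longitude to $\mx{-1&*\\0&-1}$.
\end{lem}

\begin{proof}
(1) At $x=0$ we have $A^2=B^2=-1$, so the relation becomes $(AB)^d=-1$. This
gives the roots. They remain distinct in characteristic $2$, so the discriminant
of $\Phi$ in $y$ is non-zero modulo $2$. If $d$ is prime, they are conjugate
over $\Q$.

(2) Write $W=(w_{ij})$. The relation gives $w_{11}=0$ and $w_{21}=uw_{12}$, so
$-uw_{12}^2=\det W=1$. Up to a power of $a$, the longitude is $\widetilde ww$,
where $\widetilde w$ is the reversed word. The matrix of $\widetilde w$ is
obtained from $W$ by exchanging the diagonal entries. Hence the longitude has
$(1,1)$-entry $w_{12}w_{21}=-1$, and it commutes with $A$.
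\end{proof}

\subsection{Reidemeister torsion}

Let $r=waw^{-1}b^{-1}$, and let $J\in\cA$ be the determinant of the Fox
derivative $\partial r/\partial b$ under Riley's representation. Over $\cA_0$,
apply the identity
\[\frac{\partial r}{\partial a}(A-1)+\frac{\partial r}{\partial b}(B-1)=0\]
to the first basis vector. Since $u$ is a unit, $\partial r/\partial b$ kills
the second basis vector. So $J$ vanishes in $\cA_0$, and the torsion
$\tau=J/(2-x)$ lies in $\cA$.

Over a local ring of $\widetilde\cA$ at an irreducible point, both $\tau$ and
$L_\rho$ compute the torsion of the twisted complex, so $L_\rho\doteq\tau$. The
same then holds for every residually absolutely irreducible $\rho$ over a local
ring. Indeed, after adjoining $M$ and localizing, $\rho$ is conjugate to a
specialization of Riley's representation \cite{Car}.

The next proof uses the torsor of quadratic refinements of $\omega$, which plays
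a similar role at the prime $2$ in \cite{PS,SaW}.

\begin{prop}\label{prop.two}
We have $\tau\in2\cA$.
\end{prop}

\begin{proof}
By Lemma \ref{lem.riley}, the curve $\Spec\cA/2$ is reduced, and all its points
over $x=0$ are irreducible representations. Each component meets this fiber. So
it suffices to show that $H^1(\pi,\rho)\ne0$ for every irreducible
$\rho:\pi\to\SL_2(\ol\F_2)$ with $x\ne0$.

Choose a quadratic form $q$ on $V=\ol\F_2^{\,2}$ with polar form $\omega$. For
$g\in\pi$, the form $q\circ g^{-1}-q$ is additive, so it is the square of a
unique linear form $c(g)$. Then $c$ is a cocycle with values in $V^*\cong V$.

If $c$ were a coboundary, then $\pi$ would preserve a quadratic form with polar
form $\omega$, and hence the pair of its isotropic lines. A matrix that
exchanges these lines has trace $0$. Since $x\ne0$, both $a$ and $b$ would
preserve each line. This contradicts irreducibility.
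\end{proof}

The following is an integral form of \cite[Theorem 6.1]{SW}.

\begin{prop}\label{prop.par}
The element $\tau$ divides $2$ in $\cA_0$.
\end{prop}

\begin{proof}
Let $V=\cA_0^2$. Since $u$ is a unit, $V=(A-1)V\oplus(B-1)V$. Hence the module
of 1-cycles is $\ker(A-1)\oplus\ker(B-1)$, and $H_1(\pi,V)$ is generated by the
images of $H_1(\langle a\rangle,V)$ and $H_1(\langle b\rangle,V)$. These images
coincide, because $a$ and $b$ are conjugate.

The longitude centralizes $a$ and acts by $-1$ on
$H_1(\langle a\rangle,V)=\ker(A-1)\cong\cA_0$, whereas it acts trivially on
$H_1(\pi,V)$. So $H_1(\pi,V)$ is a quotient of $\cA_0/2$. Therefore its Fitting
ideal $(\tau)$ contains $2$.
\end{proof}

\subsection{$L$-functions}

\begin{proof}[Proof of Theorem \ref{thm.B}]
(1) This follows from Propositions \ref{prop.two} and \ref{prop.par}, since
$\cA_0$ is free over $\Z$. Consequently, the norm of $\tau'$ to $\Z[x]$ takes
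the value $\pm1$ at $x=2$. So $\tau'$ is a non-zero-divisor in $\cA$, and also
in $\cA/p$ for every prime $p$.

(2) If $\tr\ol\rho(a)=2$, then $\tr\ol\rho(\lambda)=-2$ by
Lemma \ref{lem.riley}. Hence $H_0(\partial M,\ol\rho)=0$ in all cases. By
Theorem \ref{thm.A}, $H_1(\pi,\rho)$ has an alternating presentation of size
$e=\dim H_1(\pi,\ol\rho)$. We have $e\le2$, because $\pi$ has two generators.

The number $e$ depends only on the residual character. To compute it we may
therefore take for $R$ a local ring of $\widetilde\cA$, where $\tau\ne0$. This
excludes $e=1$. If $e=0$, we take $\theta=1$. If $e=2$, the presentation matrix
is $\mx{0&\theta\\-\theta&0}$.

(3) We have $L_{\boldsymbol\rho}\doteq2\tau'$. Let $\varpi$ be a uniformizer of
$O$. The ring $\cR/\varpi$ is flat over $\cA/p$, so $\tau'$ is a
non-zero-divisor in it. Thus $\tau'$ is prime to $p$.

Let $\mathfrak p$ be a prime of $\cR$ of height one that does not contain $p$.
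Its residue field has characteristic zero, and $\boldsymbol\rho$ is absolutely
irreducible modulo $\mathfrak p$, because $\tr[a,b]-2$ is a unit. By (2) for
$\cR_{\mathfrak p}$, the valuation of $\tau'$ at $\mathfrak p$ is even. Hence
$\tau'\doteq\theta^2$. The last assertion is the Weierstrass preparation
theorem.
\end{proof}

\subsection{Parabolic representations}

\begin{proof}[Proof of Theorem \ref{thm.C}]
Let $\cO$ be the ring of integers of $\Q(y)$. Let $\rho^-$ be the representation
obtained from $\rho$ by changing the signs of the images of $a$ and $b$. It
corresponds to the point $(-2,y)$. By the definition of Wada's polynomial,
\[\Delta_\rho(-1)=\pm J(-2,y)/4=\pm2\tau'(-2,y).\]
We have $\tau'(-2,y)\equiv\tau'(2,y)\bmod4$, and $\tau'(2,y)$ is a unit of
$\cO$. So $\tau'(-2,y)$ is prime to $2$.

Since $u$ is a unit, $\rho^-$ is absolutely irreducible modulo every prime of
$\cO$. By Theorem \ref{thm.B}(2), $\tau'(-2,y)$ has even valuation at every odd
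prime. Hence it generates the square of an ideal $\mathfrak a$ of odd norm, and
$|D_\rho(-1)|=2^nN(\mathfrak a)^2$.
\end{proof}

\section{Prescribed multiplicities}

Throughout this section, $\Lambda=\Z[1/2]$ and $\ell$ denotes an odd prime.

\subsection{Rational tangles}

We use the description of two-bridge links by curves on the bridge sphere, as in
\cite{ORS}. Let $S$ be the sphere with four holes, and let
\[\Pi=\pi_1(S)=\langle g_1,g_2,g_3,g_4\mid g_1g_2g_3g_4=1\rangle.\]
A \emph{slope} is an essential non-peripheral simple closed curve on $S$. Slopes
correspond to primitive vectors of $\Z^2$ up to sign, and we write
$\langle s,s'\rangle$ for the determinant. The Dehn twist $D_s$ acts on slopes
by $v\mapsto v+2\langle s,v\rangle s$. The quotient of $\Pi$ by a slope is the
group of a rational tangle. The tangles of $s$ and $s'$ glue to a two-bridge
link of determinant $|\langle s,s'\rangle|$, which is a knot if this number is
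odd.

Put $\gamma_1=g_1g_2$, $\gamma_2=g_2g_3$, $\gamma_3=g_1g_3$, and
$D_i=D_{\gamma_i}$. We have $\langle\gamma_1,\gamma_2\rangle=\pm1$. The twist
$D_1$ conjugates $g_1$ and $g_2$ by $g_1g_2$, and $D_2$ conjugates $g_2$ and
$g_3$ by $g_2g_3$. Let $\infty$ denote the slope
$D_2^{-1}\gamma_1=g_1g_3^{-1}g_2g_3$. Its tangle group is free on $a,b$, with
\begin{equation}\label{eq.tangle}
g_1=ab^{-1}a^{-1},\qquad g_2=b,\qquad g_3=a^{-1}.
\end{equation}
Let $K(r)$ be the link defined by $\infty$ and $r$. The slope
$r_n=D_1^n\gamma_2$ gives the relation $a[a,b^{-1}]^n=[a,b^{-1}]^nb$. So
$K(r_n)$ is the twist knot $J(2,2n)$, with the presentation used in \cite{TTU}.

Put $u_i=\tr\gamma_i$. The characters of $\Pi$ with $\tr g_1=\dots=\tr g_4=x$
form Fricke's hypersurface
\[G=u_1u_2u_3+u_1^2+u_2^2+u_3^2-2x^2(u_1+u_2+u_3)+x^4+4x^2-4=0.\]
Let $P$ be the point $x=1$, $(u_1,u_2,u_3)=(0,0,1)$. It arises from
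$\tr a=\tr b=\tr ab=1$ through \eqref{eq.tangle}, and its representation
$\rho_P$ has binary tetrahedral image. At $P$ we have $dG=8dx-2du_1-2du_2$. So
the completion of the hypersurface along $P$ has the coordinate ring
\[R=\Lambda[[u_1,u_2,u_3-1]].\]
Put $I=(u_1,u_2,u_3-1)$ and $\Omega=I/I^2$. Then $dx=(du_1+du_2)/4$ in $\Omega$.
Put $\ol\Omega=\Omega/\Lambda dx$. Let $\Gamma$ be the stabilizer of $P$ in the
pure mapping class group of $S$. It acts on $R$ and fixes $x$.

\begin{lem}\label{lem.omega}
The group $\Gamma$ acts on $\ol\Omega$ with determinant one. It contains
$D_1^2$, $D_2^2$ and $D_3^3$, which act on $\Omega$ as follows:
\begin{align*}
D_1^2&:du_3\mapsto du_3\pm2du_1,\qquad D_2^2:du_3\mapsto du_3\pm2du_2,\\
D_3^3&:(du_1,du_2)\mapsto(du_1,du_2)\pm(4du_3,-4du_3).
\end{align*}
In each case the remaining basis elements are fixed.
\end{lem}

\begin{proof}
The twist $D_i$ is the square of a half twist. The half twist fixes $x$ and
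$u_i$, and moves the pair of the other two coordinates one step along the
recurrence $v_{j+1}=2x^2-u_iv_j-v_{j-1}$. This step preserves $G$ and has
Jacobian one, so it preserves the residue 2-form on the surface $x=1$. This
proves the first assertion.

For $u_i=0$ the recurrence has period $4$, and for $u_i=1$ it has period $3$,
whatever the values of $x,v_0,v_1$. So we need only the derivatives
$\delta_j=\partial v_j/\partial u_i$. They satisfy $\delta_0=\delta_1=0$ and
$\delta_{j+1}=-v_j-u_i\delta_j-\delta_{j-1}$. For $u_i=0$ we have
$v=(1,0,1,2,\dots)$ and $(\delta_4,\delta_5)=(-2,0)$. For $u_i=1$ we have
$v=(0,0,2,\dots)$ and $(\delta_6,\delta_7)=(-4,4)$.
\end{proof}

\subsection{A bundle of projective lines}

Let $\BB$ be the quotient of $R[\Pi]$ by the relations $g+g^{-1}=\tr g$. Since
$\rho_P$ is absolutely irreducible modulo every $\ell$, this is a quaternion
Azumaya algebra over $R$. Modulo $I$, the elements $a-b^{-1}$ and $a-b$
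anticommute and have squares $-1$ and $-2$. So $\BB$ becomes a division algebra
both over $\Q$ at $P$ and over the fraction field of $R$. It splits over
$R[\sqrt{-1}]$. We write $\ol\alpha$ and $N\alpha$ for the conjugate and the
reduced norm of $\alpha\in\BB$.

Let $H=H^1(S,\BB)$, where $\Pi$ acts by left multiplication. A cocycle is an
affine action of $\Pi$ on $\BB$. Since $N(g_i-1)=2-x$ is a unit, $g_i$ has a
unique fixed point $o_i$ in this action. Thus $H$ is the module of triples
$(o_1,o_2,o_3)$ modulo common translation, which is a free right $\BB$-module of
rank two. The boundary of $S$ is acyclic, so
$h(\xi,\eta)=\int_S\ol\xi\cup\eta$ is a unimodular skew-Hermitian form on $H$.

An element of $\Gamma$, once lifted to an automorphism of $\Pi$, acts
semilinearly on $\BB$ and $H$ and preserves $h$. Its action on the
$\BB$-submodules of $H$ does not depend on the lift.

Let $s$ be a slope with $\rho_P(s)=1$. Let $T_s\subset\Spec R$ be the subscheme
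on which $s=1$ in $\BB$. It is the completed character scheme of the tangle, so
it is a smooth hypersurface. In particular $\cO(T_\infty)=\Lambda[[x-1,y-1]]$,
where $y=\tr ab$ is the restriction of $u_3$. Over $T_s$, let $L_s\subset H$ be
the first cohomology of the tangle exterior. If the generators are chosen so
that $s=g_1g_2$, then $L_s=\{o_1=o_2\}$. So $L_s$ is a free direct summand of
rank one. It is isotropic, because its classes extend over the tangle exterior.

Suppose that $K(r)$ is a knot and $\rho_P(r)=1$. Then $C_r=T_\infty\cap T_r$ is
the completion at $P$ of the Riley curve of $K(r)$. Over $C_r$, the
Mayer--Vietoris sequence gives $H^2(S^3-K(r),\BB)=H/(L_\infty+L_r)$. After
splitting, $\BB$ is the sum of two copies of the standard representation.
Therefore
\begin{equation}\label{eq.fitt}
\Fitt\bigl(H/(L_\infty+L_r)\bigr)=(\tau^2)\quad\text{in }\cO(C_r).
\end{equation}

The trefoil $K(r_1)$ has $\Phi=\pm(y-1)$ and $\tau=2$. The figure-eight knot
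$K(r_{-1})$ has
\begin{equation}\label{eq.eight}
\pm\Phi=(y-1)^2-(x^2-1)(y-2),\qquad\tau=2(1-x).
\end{equation}
Both curves pass through $P$. By \eqref{eq.fitt}, $L_{r_1}$ is complementary to
$L_\infty$ at $P$. Also $L_{r_{-1}}=L_\infty$ at $P$, since two lines over a
division algebra that do not span the plane are equal.

We may therefore choose a \emph{hyperbolic basis} $e_1,e_2$ of $H$, that is, a
basis with $h(e_i,e_i)=0$ and $h(e_1,e_2)=1$, such that $e_1$ spans $L_\infty$
at $P$. To do so, choose the basis at $P$ and lift it, using that $R$ is
$I$-adically complete and that $2$ is invertible. Let $\cP$ be the projective
line over $R$ that parametrizes the lines $(\alpha e_1+\beta e_2)\BB$ with
$\alpha,\beta$ central. Put $\zeta=\beta/\alpha$, and let $\cP_P$ be the fiber
over $P$.

\begin{lem}
The group $\Gamma$ acts on $\cP$, compatibly with its action on $R$.
\end{lem}

\begin{proof}
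The group $\Gamma$ permutes the hyperbolic bases. Let
$Q=\mx{\alpha&\beta\\\gamma&\delta}$ be the transition matrix between two of
them. Then $\ol\alpha\gamma$ and $\ol\beta\delta$ are central, and
$\ol\alpha\delta-\ol\gamma\beta=1$. In a division algebra, these conditions
force the four entries to be central multiples of a single quaternion.

Hence $\ol\alpha Q$ and $\ol\gamma Q$ are proportional matrices over $R$, with
determinants $N\alpha$ and $N\gamma$. These determinants generate the unit
ideal, because $(\ol\alpha\delta)^2=N\alpha N\delta$ and
$(\ol\gamma\beta)^2=N\gamma N\beta$. So the two matrices define an element of
$\PGL_2(R)$, which acts on lines as $Q$ does.
\end{proof}

Suppose that $L_r=L_\infty$ at $P$. Then $L_r=(e_1+e_2\zeta)\BB$ for some
$\zeta\in I\BB$, and isotropy says that $\zeta$ is central. Thus $L_r$ is a
section of $\cP$ over $T_r$. After a change of $e_1$, we may assume that
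$L_\infty$ is the section $\zeta=0$ over $T_\infty$. Let
$\theta_r\in I\cO(C_r)$ be the $\zeta$-coordinate of $L_r$ along $C_r$. Then
$H/(L_\infty+L_r)\cong\BB/\theta_r\BB$, and \eqref{eq.fitt} gives
\begin{equation}\label{eq.theta}
\tau\doteq\theta_r^2\qquad\text{if }\cO(C_r)=\Lambda[[t]].
\end{equation}

Put $E_1=D_1^4$, $E_2=D_2^4$ and $E_3=D_3^6$. Let $\fg=\mathfrak{sl}_2(\Lambda)$
be the Lie algebra of $\operatorname{Aut}(\cP_P)$.

\begin{lem}\label{lem.twist}
{\rm(1)} The elements $E_1,E_2,E_3$ act trivially on $\cP_P$.

{\rm(2)} If $\rho_P(s)=1$, then $D_s$ lies in $\Gamma$ and fixes $T_s$
pointwise. Over $T_s$, in a hyperbolic basis whose first vector spans $L_s$, it
acts by $\mx{1&c\\0&1}$ with $c$ a central unit.

{\rm(3)} The element $D_1^2$ acts on $\cP_P$ as an involution that is
non-trivial modulo every $\ell$.

{\rm(4)} The $\Gamma$-module $\fg/\ell$ is irreducible.
\end{lem}

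\begin{proof}
In the affine action, the twist along $g_1g_2$ conjugates $g_1$ and $g_2$ by the
affine map $g_1g_2$. Every slope has this form for a suitable choice of
generators.

(1) The elements $\rho_P(\gamma_i)$ have orders $4,4,6$, and each
$\rho_P(\gamma_i)-1$ is invertible. So the corresponding affine maps have fixed
points, and hence have the same orders.

(2) Over $T_s$, the affine map $g_1g_2$ is the translation by
$(1-g_1)(o_1-o_2)$. The twist adds this vector to $o_1$ and $o_2$. So it fixes
$L_s$ pointwise, and $D_s-1$ induces an isomorphism $H/L_s\to L_s$. The entry
$c$ is central because $h$ is preserved.

(3) Its square is $E_1$. At $P$, it sends $L_{r_{-1}}=L_\infty$ to the
complementary line $L_{r_1}$.

(4) By (2), $D_\infty$ and $D_{r_1}$ generate $\mathrm{PSL}_2(\F_\ell)$ modulo
$\ell$. The adjoint representation of this group is irreducible for odd $\ell$.
\end{proof}

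\subsection{Twist knots}

Let $\cS_n$ be the Chebyshev polynomial with
$\cS_n(2\cos\vartheta)=\sin n\vartheta/\sin\vartheta$. We use the following
results of \cite[\S\S1.2--1.5]{TTU}. The Riley polynomial of $K(r_n)$ is
\[f_n=(y-1)\cS_n(z)-\cS_{n-1}(z),\qquad z=2x^2-x^2y+y^2-2.\]
The torsion is represented by a polynomial $\tau_n\in\Z[x,y]$. For odd $n$, both
$f_n(x,x)$ and $\tau_n(x,x)$ are divisible in $\Z[x]$ by
$k_n=\cS_{(3n-1)/2}(1-x)$.

Let $n\equiv3\bmod4$. Then $r_n=E_1^{(n+1)/4}r_{-1}$, so $L_{r_n}=L_\infty$ at
$P$. Since $z=0$ and $dz=2dx+dy$ at $P$, we find
\[df_n=(1-n)\,dx-\tfrac{n+1}2\,dy.\]
The greatest common divisor of these coefficients is $2$. Hence
$\cO(C_{r_n})=\Lambda[[t]]$, where $t$ is an integral linear combination of
$x-1$ and $y-1$. For $n\ne-1$ we may also expand
\[\theta_{r_n}=\sum_{j\ge1}\theta_{n,j}(x-1)^j,\qquad\theta_{n,j}\in\Q.\]

\begin{prop}\label{prop.limit}
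For each $j$, we have $\theta_{n,j}\to0$ in $\Q_2$ as $n\to1/3$ in $\Z_2$.
\end{prop}

\begin{proof}
The element $E_1$ acts trivially on $\cP_P$ and unipotently on $\Omega$. Hence
it acts unipotently on the finite-dimensional algebra
$\Q\otimes R[[\zeta]]/(I,\zeta)^k$ for every $k$. So its powers are given by
polynomials in the exponent. The section $L_{r_n}\subset\cP$ is therefore
defined by two equations whose Taylor coefficients are polynomials in $n$.
Restrict these equations to $T_\infty$ and solve them for $y$ and $\zeta$. This
shows that $\theta_{n,j}$ is a rational function of $n$. We write it as
$p_1(n)/p_2(n)$, with $p_1,p_2$ integral polynomials that are coprime over $\Q$.

Let $\ell>2j$, and take $n\ne-1$ with $4\ell\mid3n-1$. Then $\ell\nmid n+1$, so
$\cO(C_{r_n})/\ell=\F_\ell[[x-1]]$. The polynomial $k_n$ is divisible by
$\cS_{2\ell}(1-x)$, and
\[\cS_{2\ell}(X)\equiv X^\ell\,\cS_\ell(X)\bmod\ell.\]
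So $f_n(x,x)$ and $\tau_n(x,x)$ vanish modulo $(\ell,(x-1)^\ell)$. Modulo this
ideal we therefore have $y\equiv x$ and $\tau_n\equiv0$ on $C_{r_n}$. By
\eqref{eq.theta}, $\theta_{n,j}\equiv0\bmod\ell$.

It follows that $p_1(1/3)\equiv0\bmod\ell$ for all large $\ell$. Hence
$p_1(1/3)=0$ and $p_2(1/3)\ne0$, which proves the assertion.
\end{proof}

\subsection{Commutators of Dehn twists}

Fix $k\ge2$. Let $\Gamma_k\subset\Gamma$ be the normal subgroup that acts
trivially on $R/I^k$ and on $\cP_P$. It acts on $\cP$ modulo $I^k$ through the
nilpotent group
\[U_k=\ker\bigl(\PGL_2(R/I^k)\to\PGL_2(\Lambda)\bigr).\]
The graded pieces of $U_k$ are $\fg\otimes I^j/I^{j+1}$ for $1\le j<k$. We will
show that the image of $\Gamma_k$ is large.

We use twice the following elementary fact. If a group of automorphisms of a
finite-dimensional local $\Q$-algebra with residue field $\Q$ is unitriangular
on the cotangent space, then it is unitriangular on the whole algebra, and hence
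nilpotent.

\begin{lem}\label{lem.module}
A $\Gamma$-submodule $Y\subset(\fg\otimes\Omega)/\ell$ that is not contained in
$(\fg\otimes dx)/\ell$ is the whole module.
\end{lem}

\begin{proof}
The $E_i$ act only on the factor $\Omega$, by the squares of the maps in
Lemma \ref{lem.omega}. Take $\eta=\sum\eta_i\otimes du_i\in Y$ with $\eta_3\ne0$
or $\eta_1\ne\eta_2$. Up to units, we have
\[(E_3-1)\eta=(\eta_1-\eta_2)\otimes du_3,\qquad
(E_3-1)(E_1-1)\eta=\eta_3\otimes du_3.\]
So $Y$ contains $\eta'\otimes du_3$ for some $\eta'\ne0$. Applying $E_1-1$ and
$E_2-1$, we get $\eta'\otimes\Omega\subset Y$. Thus
$\{\eta'\mid\eta'\otimes\Omega\subset Y\}$ is a non-zero $\Gamma$-submodule of
$\fg/\ell$. By Lemma \ref{lem.twist}(4), it is all of $\fg/\ell$.
\end{proof}

\begin{prop}\label{prop.large}
For every $g\in U_k$ there is $b\geq0$ such that $g^{2^b}$ lies in the image of
$\Gamma_k$.
\end{prop}

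\begin{proof}
Let $\Gamma'\subset\Gamma$ be the normal subgroup that acts trivially on $\cP_P$
and on $\ol\Omega$. The actions on $\cP$ modulo $I^2$ and modulo $(I^2,x-1)$
define $\Gamma$-equivariant homomorphisms
\[\chi:\Gamma_k\to\fg\otimes\Omega,\qquad
\ol\chi:\Gamma'\to\fg\otimes\ol\Omega.\]
On $\Gamma_k$, the map $\ol\chi$ is the reduction of $\chi$.

\emph{Step 1: $\ol\chi$ is surjective modulo every $\ell$.} Consider the
commutator $\nu=[D_\infty,D_{r_{-1}}]$. Both twists fix the figure-eight curve
$C_{r_{-1}}$ pointwise. By \eqref{eq.eight}, this curve has the parameter
$t=y-1$, and $x-1\doteq t^2$ on it. So both twists fix a non-zero vector in the
dual of $\ol\Omega$. They have determinant one, so they commute on $\ol\Omega$.
They also commute on $\cP_P$, where they are unipotent with the same fixed
point. Hence $\nu\in\Gamma'$.

By \eqref{eq.eight} and \eqref{eq.theta}, $\theta=\theta_{r_{-1}}\doteq t$ in
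$\Lambda[[t]]$. By Lemma \ref{lem.twist}(2), the following congruences hold on
this curve modulo $t^2$, for some units $c,c'$:
\[D_\infty\equiv\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad
D_{r_{-1}}\equiv\begin{pmatrix}1-c'\theta&c'\\0&1+c'\theta\end{pmatrix},\quad
\nu\equiv\begin{pmatrix}1&2cc'\theta\\0&1\end{pmatrix}.\]
So $\ol\chi(\nu)\not\equiv0\bmod\ell$. Now apply Lemma \ref{lem.module} to the
preimage of $\ol\chi(\Gamma')$.

\emph{Step 2: $\chi(\Gamma_k)$ spans $\fg\otimes\Omega$ over $\Lambda$.} Put
$B=D_1^2$. It is unipotent on $\ol\Omega$, and it has the eigenvalue $-1$ on
$\fg/\ell$ by Lemma \ref{lem.twist}(3). So $B-1$ is not nilpotent on
$(\fg\otimes\ol\Omega)/\ell$.

The group generated by $B$ and $\Gamma'$ is unitriangular on $\Omega$, so its
action on $R/I^k$ is nilpotent. Hence, for a sufficiently large $j$, the
$j$-fold commutator $\nu_j=[B,[B,\dots,[B,\nu_0]\cdots]]$ lies in $\Gamma_k$ for
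every $\nu_0\in\Gamma'$. We have $\ol\chi(\nu_j)=(B-1)^j\ol\chi(\nu_0)$. By
Step 1, this is non-zero modulo $\ell$ for a suitable $\nu_0$. By
Lemma \ref{lem.module}, $\chi$ is surjective modulo $\ell$. This holds for every
$\ell$, which proves Step 2.

\emph{Step 3.} Let $U'$ be the set of elements of $U_k$ that have a $2^b$-th
power in the image of $\Gamma_k$ for some $b$. Since $U_k$ is nilpotent, $U'$ is
a subgroup, by P.~Hall's theorem on isolators \cite{Hall}. Every element of
$U_k$ has a square root, so Step 2 shows that $U'$ surjects onto
$\fg\otimes\Omega$. Since $[\fg,\fg]=\fg$ over $\Lambda$, iterated commutators
in $U'$ generate all the higher graded pieces. Hence $U'=U_k$.
\end{proof}

The last lemma will allow us to adjust the determinant of the knot.

\begin{lem}\label{lem.det}
For every odd integer $d$, there is $g\in\Gamma$ that acts trivially on $R/I^k$
and on $\cP$ modulo $I^k$, and such that $\langle\infty,g\infty\rangle$ is prime
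to $d$.
\end{lem}

\begin{proof}
The group $\langle E_1,E_2\rangle$ is trivial on $\cP_P$ and unitriangular on
$\Omega$. So its action on $R[[\zeta]]/(I,\zeta)^{k+2}$ is nilpotent. An
automorphism of the projective line is determined by its 2-jet at a point. Hence
some term of the lower central series acts trivially on $R/I^k$ and on $\cP$
modulo $I^k$.

In the basis $\gamma_1,\gamma_2$ of $\Z^2$, the elements $E_1$ and $E_2$ are
upper and lower elementary matrices with off-diagonal entry $\pm8$. So they
generate $\prod_{\ell\mid d}\SL_2(\F_\ell)$. Every term of the lower central
series of $\SL_2(\F_\ell)$ is transitive on $\mathbb P^1(\F_\ell)$: it is the
whole group if $\ell\ge5$, and it contains the quaternion group if $\ell=3$. So
we can choose $g$ with $g\infty\ne\infty$ in $\mathbb P^1(\F_\ell)$ for all
$\ell\mid d$.
\end{proof}

\subsection{Construction of the knots}

\begin{proof}[Proof of Theorem \ref{thm.D}]
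Put $k=m+1$. Let $\mathcal L\subset I/I^k$ be the $\Z$-span of the monomials of
degrees $1,\dots,m$ in $x-1$, $u_1$ and $u_3-1$. These three elements are
coordinates on $R$, so $\mathcal L[1/2]=I/I^k$. By
Proposition \ref{prop.large}, there is $b$ such that the translation
$\zeta\mapsto\zeta+f$ is induced by an element of $\Gamma_k$ for every
$f\in2^b\mathcal L$.

\emph{Prescribing the Pfaffian.} By Proposition \ref{prop.limit}, we can choose
$n\equiv3\bmod4$, $n\ne-1$, such that $\theta_{n,j}\in2^b\Z_{(2)}$ for all
$j\le m$. Write $\cO(C_{r_n})=\Lambda[[t]]$ as in Subsection 3.3. Let
$\mathcal L_n$ be the image of $\mathcal L$ in the torsion-free group
$\Lambda[[t]]/(t^k)$. It contains $t^m$, and
\[\theta_{r_n}\bmod t^k\ \in\
\mathcal L_n[1/2]\cap\bigl(2^b\mathcal L_n\otimes\Z_{(2)}\bigr)=2^b\mathcal L_n.\]
Choose $f\in2^b\mathcal L$ with image $2^bt^m-\theta_{r_n}$. Let
$g_0\in\Gamma_k$ induce the translation by $f$, and put $r=g_0r_n$.

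Pure mapping classes preserve slopes modulo $2$, so $K(r)$ is a knot. It is
non-trivial, since its group has the irreducible representation $\rho_P$. Modulo
$I^k$, we have $T_r=T_{r_n}$, and $L_r$ is the translate of $L_{r_n}$ by $f$.
Since $k\ge2$, the curve $C_r$ is again smooth with parameter $t$. Moreover,
$\theta_r\equiv2^bt^m\bmod t^{m+1}$. Thus
\begin{equation}\label{eq.goal}
\cO(C_r)=\Lambda[[t]],\qquad\theta_r\doteq t^m.
\end{equation}

\emph{Making the determinant prime.} Put $d=\langle\infty,r\rangle$. Choose $g$
by Lemma \ref{lem.det}, and put $s=g\infty$. Modulo $I^k$, the twist
$D_s=gD_\infty g^{-1}$ acts on $R$ and on $\cP$ as $D_\infty$ does. The latter
fixes $T_\infty$ pointwise and acts over it by $\zeta\mapsto\zeta/(1+c\zeta)$.
Hence \eqref{eq.goal} also holds for the slope $D_s^jr$, for every $j\in\Z$. We
have
\[\langle\infty,D_s^jr\rangle=d+2j\,\langle\infty,s\rangle\langle s,r\rangle.\]
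For $\ell\mid d$, we have $r=\infty\ne s$ in $\mathbb P^1(\F_\ell)$. So
$2\langle\infty,s\rangle\langle s,r\rangle$ is non-zero and prime to $d$. By
Dirichlet's theorem, the determinants of the knots $K(D_s^jr)$ include
infinitely many primes.

\emph{Conclusion.} Let $K$ be one of these knots, with prime determinant greater
than $3$. By Lemma \ref{lem.riley}, $\Phi$ is irreducible over $\Q$. Since $P$
is a smooth rational point of $\Phi=0$, it is irreducible over $\C$.

For the $(2,q)$-torus knot, the Riley curve consists of $(q-1)/2$ lines. So $K$
is not a torus knot, and hence it is hyperbolic. This proves (1).

By \eqref{eq.theta} and \eqref{eq.goal}, we have $\tau\doteq t^{2m}$ in
$\Lambda[[t]]$. Extending scalars to $\C$ gives (2). For an odd prime $p$, the
reduction of $P$ is an absolutely irreducible representation over $\F_p$. Its
universal deformation ring is $\Z_p[[t]]$, and
$L_{\boldsymbol\rho}\doteq\tau\doteq t^{2m}$. This proves (3).
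\end{proof}

\begin{rem}
For odd $p$, Theorems \ref{thm.B} and \ref{thm.D} determine the possible Iwasawa
invariants of the $L$-functions $L_{\boldsymbol\rho}\in\Z_p[[T]]$ of two-bridge
knots. The $\mu$-invariant is always zero. The $\lambda$-invariant is even, and
every even value occurs (the trefoil gives zero). For $p=2$, the $\mu$-invariant
is one and the $\lambda$-invariant is even. We have not determined which values
of $\lambda$ occur for $p=2$, nor the power of $2$ in $L_{\boldsymbol\rho}$ for
knots of larger bridge number.
\end{rem}

\end{document}
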